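\documentclass{amsart}

\usepackage[mathscr]{eucal}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{ThmAlpha}{Theorem}
\renewcommand{\theThmAlpha}{\Alph{ThmAlpha}}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Rec}[equation]{Recollection}
\newtheorem{Rem}[equation]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\SET}[2]{\{\,#1\mid #2\,\}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\renewcommand{\emptyset}{\varnothing}
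\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spech}{Spec^h}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\StMod}{StMod}
\DeclareMathOperator{\stmod}{stmod}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\SuppBIK}{\Supp_{\textup{BIK}}}

\begin{document}

\title[Stratification and weakly Noetherian spectra]{An elementary proof that stratified \\ tensor triangulated categories have \\ weakly Noetherian spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zou proved that if the Balmer--Favi--Sanders support classifies the localizing ideals of a rigidly-compactly generated tensor triangulated category, then the Balmer spectrum is weakly Noetherian. His proof goes through the homological spectrum. We deduce the theorem in one paragraph from the definitions, by taking the tensor annihilator of the ideal supported at a point. We also show that a category is stratified as soon as no proper localizing ideal has full support, and we shorten the proof of Zou's theorem that Tate cohomology stratifies the stable module category of a finite group.
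\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cat T$ be a rigidly-compactly generated tensor triangulated category. The thick ideals of its compact part are classified by means of the Balmer spectrum $\Spc(\cat T^c)$ \cite{Bal05}, and one would like the same space to classify the localizing ideals of $\cat T$, as it does for the derived category of a commutative Noetherian ring \cite{Nee92}. Barthel, Heard and B.~Sanders \cite{BHS23b} built a theory of such classifications on the support of Balmer and Favi \cite{BF11}. They assume that the spectrum is \emph{weakly Noetherian}: each point is the difference of two Thomason subsets.

W.~Sanders \cite{San17} defined a support without this assumption. Its values are closed in the \emph{localizing topology}, which is discrete exactly in the weakly Noetherian case. Following Zou \cite{Zou}, one calls $\cat T$ \emph{stratified} if this support gives a bijection
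\begin{equation}\label{eq:strat}
\{\text{localizing ideals of }\cat T\}\xrightarrow{\ \Supp\ }\{\text{localizing closed subsets of }\Spc(\cat T^c)\}.
\end{equation}
Zou discovered that the more general definition admits no new examples \cite[Theorem~8.13]{Zou}. Our main purpose is to give a simpler proof of this result.

\begin{ThmAlpha}[Zou; Theorem~\ref{thm:main}]\label{thm:A}
Every stratified rigidly-compactly generated tensor triangulated category has a weakly Noetherian Balmer spectrum.
\end{ThmAlpha}

The original proof, which is the only one we know of, uses Balmer's homological spectrum and its surjection onto $\Spc(\cat T^c)$ \cite{Bal20a}, the pure-injective objects attached to homological primes, and the tensor product and coproduct formulas for homological support \cite{Bal20b}. It proceeds by extending the comparison of supports in \cite{BHS23a} to arbitrary spectra. We use none of this. If $\cat T$ is stratified then each point is the support of a localizing ideal, and the annihilator of that ideal is supported on all the other points. Their set is therefore closed, and the given point is open.

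Annihilators have served as complements since Bousfield \cite{Bou79}. The closest precedent for our argument is due to Iyengar and Krause \cite[Section~4]{IK13}. For a category stratified by a Noetherian ring, they show that the annihilator of an object consists of the objects with disjoint support. There the space of supports is discrete from the outset, whereas we use the annihilator to prove that it is discrete.
\[ \ast \ast \ast \]

The remaining results are supplements, and the proof of Theorem~\ref{thm:A} does not depend on them. Zou's argument needs only the injectivity of \eqref{eq:strat}, while our short proof also uses surjectivity. An elementary construction shows that even less than injectivity is enough.

\begin{ThmAlpha}[Theorem~\ref{thm:full}]\label{thm:B}
The category $\cat T$ is stratified if and only if it is the only localizing ideal whose support is all of $\Spc(\cat T^c)$.
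\end{ThmAlpha}

Zou also extended the support of Benson, Iyengar and Krause \cite{BIK08} to non-Noetherian rings. He calls $\cat T$ \emph{cohomologically stratified} if the support attached to $\End^*_{\cat T}(\unit)$ classifies its localizing ideals. His principal example is the following \cite[Theorem~9.16]{Zou}.

\begin{ThmAlpha}[Zou; Theorem~\ref{thm:stmod}]\label{thm:C}
Let $G$ be a finite group and $k$ a field whose characteristic divides $|G|$. Then $\StMod(kG)$ is cohomologically stratified.
\end{ThmAlpha}

Like Zou, we start from the stratification by ordinary group cohomology \cite{BIK11}. What we simplify is the passage to Tate cohomology. The proof in \cite{Zou} determines the spectrum of the Tate cohomology ring. It treats $p$-rank one by Quillen's dimension theorem, and higher rank by the nilpotence of negative Tate cohomology \cite{BK02}. We replace both cases by one topological observation.
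\[ \ast \ast \ast \]

Section~\ref{sec:pre} recalls the definitions and Section~\ref{sec:main} proves Theorem~\ref{thm:A}. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Sections~\ref{sec:full} and~\ref{sec:bik}. No result of \cite{Zou} is used in any proof.

\section{Preliminaries on support}\label{sec:pre}

\begin{Def}
A subset of a spectral space is \emph{Thomason} if it is a union of complements of quasi-compact open sets. It is \emph{weakly visible} if it has the form $U\cap V^c$ with $U$ and $V$ Thomason. The weakly visible subsets are a basis of open sets for the \emph{localizing topology}, whose closed sets are called \emph{localizing closed}. The space is \emph{weakly Noetherian} if all singletons are weakly visible or, equivalently, open in the localizing topology.
\end{Def}

\begin{Rem}\label{rem:T1}
Singletons are always localizing closed. Indeed, given two distinct points, some quasi-compact open set contains exactly one of them, and both this set and its complement are weakly visible.
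\end{Rem}

\begin{Not}
From now on $\cat T$ is a rigidly-compactly generated tensor triangulated category and $X\coloneqq\Spc(\cat T^c)$. The Thomason subsets of $X$ are the unions of sets $\supp(a)=\SET{\cat P\in X}{a\notin\cat P}$ with $a\in\cat T^c$. A Thomason subset $Y$ has an idempotent triangle $e_Y\to\unit\to f_Y\to\Sigma e_Y$. For a weakly visible subset $W=U\cap V^c$, the object $g_W\coloneqq e_U\otimes f_V$ depends up to isomorphism only on $W$ \cite[Section~7]{BF11}.
\end{Not}

\begin{Def}[W.~Sanders]
The \emph{support} of an object $t\in\cat T$ is
\[
\Supp(t)\coloneqq\SET{\cat P\in X}{g_W\otimes t\neq0\text{ for all weakly visible }W\ni\cat P}.
\]
For a localizing ideal $\cat L$ we put $\Supp(\cat L)\coloneqq\bigcup_{t\in\cat L}\Supp(t)$. We say that $\cat T$ is \emph{stratified} if the resulting order-preserving map \eqref{eq:strat} is bijective.
\end{Def}

\begin{Rem}\label{rem:closed}
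The set $\Supp(\cat L)$ is indeed localizing closed \cite[Theorem~4.2]{San17}. If $\cat P$ lies in its closure, then for each weakly visible $W\ni\cat P$ there is an object $t_W\in\cat L$ with $g_W\otimes t_W\neq0$. Hence $\cat P$ is in the support of $\coprod_W t_W\in\cat L$.
\end{Rem}

\section{Stratification makes every point weakly visible}\label{sec:main}

\begin{Thm}\label{thm:main}
If $\cat T$ is stratified then $X=\Spc(\cat T^c)$ is weakly Noetherian.
\end{Thm}

\begin{proof}
Since singletons are localizing closed, for each $\cat Q\in X$ there is a localizing ideal $\cat L_{\cat Q}$ with support $\{\cat Q\}$. In particular $\cat L_{\cat Q}\neq0$ and $\Supp(\cat T)=X$. Fix $\cat P\in X$ and consider the localizing ideal
\[
\cat A\coloneqq\SET{s\in\cat T}{s\otimes t=0\text{ for all }t\in\cat L_{\cat P}}.
\]
If $\cat Q\neq\cat P$ then the localizing ideal $\cat L_{\cat Q}\cap\cat L_{\cat P}$ has empty support, so it is zero by the injectivity of \eqref{eq:strat}. It contains $\cat L_{\cat Q}\otimes\cat L_{\cat P}$, so $\cat L_{\cat Q}\subseteq\cat A$ and $\cat Q\in\Supp(\cat A)$. On the other hand $\unit\notin\cat A$, so $\Supp(\cat A)\neq X$, again by injectivity. Thus $X\setminus\{\cat P\}=\Supp(\cat A)$ is localizing closed, which means that $\cat P$ is weakly visible.
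\end{proof}

\begin{Rem}
The proof uses only that $\otimes$ is exact and preserves coproducts, and that \eqref{eq:strat} is an order-preserving bijection onto the closed subsets of a $T_1$-space. Such a bijection automatically sends $0$ to $\emptyset$. So \emph{every} $T_1$-space whose closed subsets classify the localizing ideals in an order-preserving way is discrete.
\end{Rem}

\section{Ideals with full support}\label{sec:full}

We now weaken the hypothesis of Theorem~\ref{thm:main}. For this we need the basic properties of the idempotents.

\begin{Rec}\label{rec:idem}
Let $Y\subseteq X$ be Thomason. Then $\Ker(f_Y\otimes-)=e_Y\otimes\cat T$ is the localizing ideal generated by any family of compact objects whose supports have union $Y$. A compact object $a$ belongs to it if and only if $\supp(a)\subseteq Y$. The map $\unit\to f_Y$ becomes invertible after tensoring with $f_Y$. For weakly visible $W$ and $W'$ we have
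\[
g_W\otimes g_{W'}\simeq g_{W\cap W'}\qquad\text{and}\qquad g_W=0\iff W=\emptyset.
\]
See \cite{BF11} and \cite[Section~1, especially Lemma~1.27]{BHS23b}. It follows that
\begin{equation}\label{eq:suppg}
\Supp(g_W)=W,
\end{equation}
since a point outside $W=U\cap V^c$ lies in one of the weakly visible sets $U^c$ and $V$, both of which miss $W$. In particular $\Supp(\unit)=X$.
\end{Rec}

\begin{Rem}
The next lemma provides a substitute for the annihilator $\cat A$. The functor in its proof plays the role that a homological residue field \cite{Bal20a} plays in \cite{Zou}. The use of the coevaluation maps $\unit\to a^\vee\otimes a$ is borrowed from the theory of nilpotence.
\end{Rem}

\begin{Lem}\label{lem:J}
For every $\cat P\in X$ there is a proper localizing ideal $\cat J$ whose support contains $X\setminus\{\cat P\}$.
\end{Lem}

\begin{proof}
Put $Y\coloneqq\bigcup_{a\in\cat P}\supp(a)$, so that $\cat P\notin Y$. Let $F$ range over the finite subsets of a set of representatives for the isomorphism classes of compact objects outside $\cat P$. The objects $A_F\coloneqq\bigotimes_{a\in F}(a^\vee\otimes a)$ form a directed system under coevaluation. The functor
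\[
H(t)\coloneqq\colim_F\Hom_{\cat T}(\unit,A_F\otimes f_Y\otimes t)
\]
is homological and preserves coproducts. Hence
\[
\cat J\coloneqq\SET{t\in\cat T}{H(t\otimes s)=0\text{ for all }s\in\cat T}
\]
is a localizing ideal.

The compact object $b\coloneqq\bigotimes_{a\in F}a$ is outside the prime $\cat P$, so $\supp(b)\not\subseteq Y$ and $b\otimes f_Y\neq0$. The map $b\to b\otimes f_Y$ is therefore nonzero, as one sees by tensoring it with $f_Y$. Its adjoint is the canonical map $\unit\to A_F\otimes f_Y$. These maps are compatible as $F$ varies, so they define a nonzero element of $H(\unit)$. Thus $\cat J$ is proper.

Let $\cat Q\neq\cat P$ and choose a compact object $a$ in exactly one of the two primes. If $a\in\cat P$ then $f_Y\otimes e_{\supp(a)}=0$, so $e_{\supp(a)}\in\cat J$. If $a\notin\cat P$ then $A_F\otimes f_{\supp(a)}=0$ whenever $F$ contains the representative of $a$, so $f_{\supp(a)}\in\cat J$. In either case, the object of $\cat J$ just found has $\cat Q$ in its support by \eqref{eq:suppg}.
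\end{proof}

\begin{Thm}\label{thm:full}
The following are equivalent:
\begin{enumerate}
\item $\cat T$ is stratified.
\item The map \eqref{eq:strat} is injective.
\item The only localizing ideal with support $X$ is $\cat T$.
\end{enumerate}
When they hold, $X$ is weakly Noetherian and only the zero object has empty support.
\end{Thm}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c) because $\Supp(\unit)=X$. Assume (c). The ideal in Lemma~\ref{lem:J} then has support exactly $X\setminus\{\cat P\}$, so $X$ is weakly Noetherian by Remark~\ref{rem:closed}. Write $g_{\cat P}\coloneqq g_{\{\cat P\}}$. Since $g_{\cat P}\simeq g_{\cat P}\otimes g_W$ for every weakly visible $W\ni\cat P$, we have $\cat P\in\Supp(t)$ if and only if $g_{\cat P}\otimes t\neq0$. Hence for any subset $E\subseteq X$,
\[
\cat T_E\coloneqq\SET{t\in\cat T}{\Supp(t)\subseteq E}=\bigcap_{\cat P\notin E}\Ker(g_{\cat P}\otimes-)
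\]
is a localizing ideal. Its support is $E$, since it contains $g_{\cat P}$ for each $\cat P\in E$.

Let $\cat L$ be any localizing ideal with support $E$, so that $\cat L\subseteq\cat T_E$, and let $t\in\cat T_E$. The localizing ideal $\SET{s\in\cat T}{s\otimes t\in\cat L}$ contains $\cat L$ and every $g_{\cat P}$ with $\cat P\notin E$. It has support $X$, so it contains $\unit$ by (c). Thus $t\in\cat L$ and $\cat L=\cat T_E$. This proves (a), and the case $\cat L=0$ gives the last assertion.
\end{proof}

\begin{Rem}
The implication (b)$\implies$(a) can also be extracted from \cite[Section~8]{Zou}, by way of homological support. We have not seen criterion (c) in the literature.
\end{Rem}

\section{Comparison with the BIK support}\label{sec:bik}

\begin{Not}
Let $R\coloneqq\End^*_{\cat T}(\unit)$. All ideals and ring elements are homogeneous. We write $\cV(\fraka)\subseteq\Spech(R)$ for the set of primes containing $\fraka$, and put $\cZ(\frakp)\coloneqq\bigcup_{r\notin\frakp}\cV(r)$. The Thomason subsets of $\Spech(R)$ are the unions of sets $\cV(\fraka)$ with $\fraka$ finitely generated, and $\cZ(\frakp)$ is the largest one that misses $\frakp$. Hence the sets
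\[
W(\fraka,\frakp)\coloneqq\cV(\fraka)\cap\cZ(\frakp)^c,\qquad\fraka\subseteq\frakp\text{ finitely generated},
\]
are a neighborhood basis of $\frakp$ in the localizing topology. Balmer's comparison map $\rho\colon X\to\Spech(R)$ is natural in tensor triangulated functors and satisfies $\rho^{-1}(\cV(r))=\supp(\cone(r))$ \cite[Theorem~5.3]{Bal10}. In particular, preimages of Thomason subsets are Thomason.
\end{Not}

\begin{Def}[Zou]
For a specialization closed subset $\cV\subseteq\Spech(R)$, let $\varGamma_{\cV}\to\mathrm{id}\to L_{\cV}$ be the localization triangle whose acyclic objects are
\[
\cat T_{\cV}\coloneqq\SET{t\in\cat T}{\Hom^*_{\cat T}(x,t)_{\frakq}=0\text{ for all }x\in\cat T^c\text{ and }\frakq\notin\cV}.
\]
(Zou asks instead that the weakly associated primes of these modules lie in $\cV$. This is equivalent, because $M_{\frakq}\neq0$ exactly when $\frakq$ contains a prime minimal over the annihilator of an element of $M$.) The \emph{BIK support} of $t$ is
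\[
\SuppBIK(t)\coloneqq\SET{\frakp}{\varGamma_{\cV(\fraka)}L_{\cZ(\frakp)}t\neq0\text{ for all finitely generated }\fraka\subseteq\frakp}.
\]
The support of a localizing ideal is again the union of the supports of its objects. The category $\cat T$ is \emph{cohomologically stratified} if $\SuppBIK$ is a bijection from the localizing ideals to the subsets of $\SuppBIK(\cat T)$ that are closed in the subspace topology induced by the localizing topology.
\end{Def}

\begin{Rem}
The following identification appears in \cite[Remark~9.1]{Zou}. We prove it by the usual argument for algebraic localizations; compare \cite[Theorem~3.3.7]{HPS97}. It also supplies the two localization triangles that the definition requires.
\end{Rem}

\begin{Lem}\label{lem:bik}
For $\fraka\subseteq\frakp$ finitely generated, $\varGamma_{\cV(\fraka)}L_{\cZ(\frakp)}t\simeq g_{\rho^{-1}W(\fraka,\frakp)}\otimes t$.
\end{Lem}

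\begin{proof}
It suffices to show that $\cat T_{\cV}=e_{\rho^{-1}\cV}\otimes\cat T$ for $\cV=\cZ(\frakp)$ and $\cV=\cV(\fraka)$. Both sides commute with finite intersections in $\cV$. We may therefore assume that $\cV=\bigcup_{r\in S}\cV(r)$ for a multiplicative set $S$, namely the elements outside $\frakp$ or the powers of one generator of $\fraka$. Put $Y\coloneqq\rho^{-1}\cV$.

For $x$ compact, the coproduct-preserving homological functor $S^{-1}\Hom^*_{\cat T}(x,-)$ kills $\cone(r)\otimes\cat T$ for each $r\in S$, and hence kills $e_Y\otimes\cat T$. Moreover, each $r\in S$ acts invertibly on $f_Y\otimes t$ because $\cone(r)\otimes f_Y=0$. Therefore
\[
S^{-1}\Hom^*_{\cat T}(x,t)\cong S^{-1}\Hom^*_{\cat T}(x,f_Y\otimes t)\cong\Hom^*_{\cat T}(x,f_Y\otimes t).
\]
The left side vanishes for all $x$ exactly when $t\in\cat T_{\cV}$, since the primes outside $\cV$ are those disjoint from $S$. The right side vanishes for all $x$ exactly when $t\in e_Y\otimes\cat T$.
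\end{proof}

\begin{Prop}\label{prop:transfer}
Let $\cat T$ be stratified. Let $A\to R$ be a homomorphism from a Noetherian graded-commutative ring, with induced map $\pi\colon\Spech(R)\to\Spech(A)$. If $\pi\circ\rho$ is injective then $\cat T$ is cohomologically stratified.
\end{Prop}

\begin{proof}
Let $W\subseteq X$ be weakly visible and $t\in\cat T$. By the definition of support and \eqref{eq:suppg}, we have $\Supp(g_W\otimes t)\subseteq W\cap\Supp(t)$. Only the zero object has empty support (Theorem~\ref{thm:full}), so $g_W\otimes t\neq0$ implies that $W$ meets $\Supp(t)$. The converse holds by definition. By Lemma~\ref{lem:bik}, a prime $\frakp$ thus lies in $\SuppBIK(t)$ if and only if every $W(\fraka,\frakp)$ meets $\rho(\Supp(t))$. In other words, $\SuppBIK(t)$ is the closure of $\rho(\Supp(t))$ in the localizing topology.

Each point $\frakq$ of $\Spech(A)$ is weakly visible, since $\frakq$ is finitely generated and $\{\frakq\}=\cV(\frakq)\cap\cZ(\frakq)^c$. As $\pi$ pulls Thomason subsets back to Thomason subsets, its fibers form an open cover of $\Spech(R)$ in the localizing topology. Each fiber contains at most one point of $\im\rho$, and points are closed. Hence every subset of $\im\rho$ is localizing closed.

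It follows that $\SuppBIK(t)=\rho(\Supp(t))$ for all $t$, and that $\SuppBIK(\cat T)=\im\rho$ is discrete. By Theorem~\ref{thm:main}, $\Supp$ is a bijection from the localizing ideals to all subsets of $X$. Composing with the bijection $\rho\colon X\to\im\rho$ gives the result.
\end{proof}

\begin{Rec}\label{rec:stmod}
Let $G$ be a finite group and $k$ a field whose characteristic divides $|G|$. Write $\cat K$ for the bounded derived category of finitely generated $kG$-modules. We use three published results, all of which are also used in \cite{Zou}.
\begin{enumerate}
\item $\StMod(kG)$ is stratified; this is \cite[Theorem~10.3]{BIK11} in the form given in \cite[Example~7.12]{BHS23b}.
\item Its compact part $\stmod(kG)$ is the Verdier quotient of $\cat K$ by the ideal of perfect complexes \cite{Ric89}.
\item The ring $\End^*_{\cat K}(\unit)=H^*(G,k)$ is Noetherian (Evens--Venkov), and the comparison map $\rho_{\cat K}\colon\Spc(\cat K)\to\Spech(H^*(G,k))$ is a homeomorphism \cite[Proposition~8.5]{Bal10}.
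\end{enumerate}
\end{Rec}

\begin{Thm}\label{thm:stmod}
For $G$ and $k$ as above, $\StMod(kG)$ is cohomologically stratified.
\end{Thm}

\begin{proof}
The quotient functor $q\colon\cat K\to\stmod(kG)$ induces a homomorphism from $A\coloneqq H^*(G,k)$ to the Tate cohomology ring $R$. By naturality, $\pi\circ\rho=\rho_{\cat K}\circ\Spc(q)$. The map $\Spc(q)$ is injective because $q$ is essentially surjective, and $\rho_{\cat K}$ is injective by Recollection~\ref{rec:stmod}(c). Now apply Proposition~\ref{prop:transfer}.
\end{proof}

\end{document}
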